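\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\begin{document}

\title{Efficiency limits and stability of third harmonic generation\\ in negative index materials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study third harmonic generation by a backward pump wave, keeping pump depletion, phase mismatch and Kerr phase modulation. We find the exact limit of the conversion efficiency for a stack of any number of uniform lossless layers. We prove that arbitrarily weak Kerr terms can make nearly complete conversion in a uniform slab unstable. We then find the optimal graded slab, with losses included, and prove that its stationary state is exponentially stable for all values of the parameters.
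\end{abstract}

\section{Introduction}

A metamaterial has a negative refractive index only in a limited frequency band. If a pump wave lies in this band and its harmonic does not, phase matching forces the two waves to carry energy in opposite directions. A slab of such a material is a mirror that multiplies the frequency of the light it reflects~\cite{Agr,PS}. Maimistov and Gabitov~\cite{MG} solved the continuous wave (CW) problem of third harmonic generation (THG) in this geometry and found complete conversion in a semi-infinite medium. Their solution assumes zero mismatch, no losses, and no self- or cross-phase modulation. Its stability was not examined.

The Kerr terms are of the same order as the terms that generate the third harmonic, so it matters whether complete conversion survives them. Later work treated pulses in this medium~\cite{EMG} and stationary field distributions with mismatch and Kerr terms~\cite{OM}. For the second harmonic, a critical mismatch was found in~\cite{KGM}, and self-pulsing of backward frequency doublers was studied in~\cite{DRW,CAT}.

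In this paper we obtain three results which, to our knowledge, are new.
\begin{enumerate}
\item One combination $q$ of the Kerr coefficients fixes the best efficiency of a stack of $N$ uniform lossless layers. We find this limit exactly for every $N$ (Theorem~\ref{T1}). For one layer it equals $1$ if $|q|\le1$ and $\operatorname{sech}^2(\frac13\operatorname{arccosh}|q|)$ otherwise.
\item For an explicit range of Kerr coefficients, which contains arbitrarily small ones, every CW state of a given uniform lossless slab with efficiency close enough to one is linearly unstable (Theorem~\ref{T2}).
\item Exactly one mismatch profile maximizes the efficiency. The resulting state is exponentially stable for any Kerr coefficients, losses, length and pump power, and its efficiency tends to one at high power (Theorems~\ref{T3} and~\ref{T4}).
\end{enumerate}

\section{Equations of third harmonic generation}

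Let us consider a slab $0\le z\le l$ with a pump $a$ incident at $z=0$. The harmonic $b$ leaves through the same face. Without group-velocity dispersion the normalized envelopes obey
\begin{align}
\tau_1a_{,t}+a_{,z}&=-\alpha_1a-a^{*2}b+i\left(\gamma_{11}|a|^2+\gamma_{13}|b|^2\right)a,\label{a}\\
\tau_3b_{,t}-b_{,z}&=-\alpha_3b+a^3+i\left(\Delta(z)+\gamma_{31}|a|^2+\gamma_{33}|b|^2\right)b,\label{b}
\end{align}
with $a(0,t)=a_0>0$ and $b(l,t)=0$. Here $\tau_{1,3}>0$ are inverse group speeds, $\alpha_{1,3}\ge0$ are loss coefficients, the $\gamma_{jk}$ are real Kerr coefficients, and the mismatch $\Delta$ is a bounded real function. The efficiency of a CW state is $\eta=|b(0)|^2/a_0^2$, and the round trip time is $T=(\tau_1+\tau_3)l$. The CW equations of~\cite{MG} correspond to $\alpha_j=\gamma_{jk}=0$, $a=e_1$, $b=ie_3$.

We put
\begin{equation}
K_1=3\gamma_{11}+\gamma_{31},\qquad K_3=3\gamma_{13}+\gamma_{33},\qquad q=(K_1+K_3)/4.
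\end{equation}
Our reference example is
\begin{equation}
(\gamma_{11},\gamma_{13},\gamma_{31},\gamma_{33})=\gamma\,(1,2,6,3),\qquad q=K_1/2=9\gamma/2.\label{ref}
\end{equation}
A frequency independent $\chi^{(3)}$ with equal wave impedances gives~(\ref{ref}) with $|\gamma|=1$.

Primes will denote spatial derivatives. In a CW state $a$ has no zeros, because $|a'|\le\mathrm{const}\,|a|$. The zeros of $b$ are isolated, because $b'=-a^3$ at each of them. The equations are invariant under $(a,b)\to(ae^{i\vartheta},be^{3i\vartheta})$. Without losses they are also invariant under the scaling
\begin{equation}
(a,b,\Delta,z,t)\to(ka,\,kb,\,k^2\Delta,\,z/k^2,\,t/k^2).\label{scale}
\end{equation}

\section{Conversion limit in layered structures}

Let the slab consist of $N$ lossless layers, with $\Delta$ constant in each. The layers differ only in thickness and mismatch.

\subsection{Continuous wave limit}

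We first recall the reduction to a quadrature, which follows the classical method of~\cite{ABDP}; see also~\cite{OM,KGM}. The Manley--Rowe relation is $|a|^2-|b|^2=m$, where $m=|a(l)|^2>0$. For $J=|b|^2$ and $W=a^{*3}b$ we have
\begin{equation}
J'=-2\re W,\qquad W'=-|a|^6-3|a|^4J-i\left(\Delta+K_1|a|^2+K_3J\right)W.\label{JW}
\end{equation}
Hence in each layer
\begin{equation}
\im W=h(J)=qJ^2+pmJ+cm^2,\qquad p=(K_1+\Delta/m)/2,\label{h}
\end{equation}
with a constant $c$. Let us introduce the ratio $r=|b|/|a|\in[0,1)$, so that $J=mr^2/(1-r^2)$ and $\eta=r(0)^2$. Then $h=m^2E(r)/(1-r^2)^2$, where
\begin{equation}
E(r)=qr^4+pr^2(1-r^2)+c(1-r^2)^2.\label{E}
\end{equation}
This is the general even polynomial of degree at most four with $E(1)=q$. Equations~(\ref{JW}) give
\begin{equation}
J'^2=4\Pi,\qquad J''=2\frac{d\Pi}{dJ},\qquad
\Pi=(m+J)^3J-h^2=\frac{m^4\,(r^2-E^2)}{(1-r^2)^4}.\label{Pi}
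\end{equation}
In particular, $|E(r)|\le r$ for all values that $r$ takes in the layer.

\subsection{Largest step in one layer}

Fix $0\le r_-<r_+<1$. Call an even polynomial of degree at most four \emph{admissible} if $|E(r)|\le r$ on $[r_-,r_+]$. We maximize $|E(1)|$ by Chebyshev's alternation argument. With $\sigma=(r_++r_-)/2$ and $d=(r_+-r_-)/2$, put
\begin{equation}
E_*(r)=\frac{(r^2-\sigma^2)^2-d^2(r^2+\sigma^2)}{2\sigma d^2}.
\end{equation}
Direct multiplication shows that
\begin{equation}
E_*(r)\mp r=\frac{(r\mp r_-)(r\mp r_+)(r\pm\sigma)^2}{2\sigma d^2}.\label{fact}
\end{equation}
Thus $E_*$ is admissible, and it takes the values $r_-,-\sigma,r_+$ at the points $r_-,\sigma,r_+$.

Lagrange interpolation in the variable $r^2$ expresses $E(1)$ through the values of $E$ at these three points, with weights of signs $+,-,+$. Therefore every admissible $E$ satisfies
\begin{equation}
|E(1)|\le Q(r_-,r_+):=E_*(1),\label{Q}
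\end{equation}
with equality only for $E=\pm E_*$.

Enlarging the interval cannot increase $Q$. Moreover $Q$ strictly decreases in $r_+$, because the extremal polynomial is unique up to sign and $E_*(r)>r$ for $r>r_+$. By~(\ref{fact}), $Q\to\infty$ as $r_+\to r_-$ and $Q\to1$ as $r_+\to1$. So for $|q|>1$ the equation $Q(r_-,r_+)=|q|$ has exactly one root $r_+=f(r_-)$ in $(r_-,1)$. The function $f$ is continuous and nondecreasing.

Define $r_0=0$ and $r_N=f(r_{N-1})$. Explicitly, $r_N$ is the only solution in $(r_{N-1},1)$ of
\begin{equation}
r_N-r_{N-1}=\frac{2(1-\sigma^2)}{\sqrt{1+2|q|\sigma+\sigma^2}},\qquad \sigma=\frac{r_N+r_{N-1}}2.\label{rec}
\end{equation}

\subsection{Stack of layers}

Let $|q|>1$. We number the layers from the face $z=l$, where $r=0$, and follow the solution towards $z=0$. Suppose that it enters layer $k$ with $r=s\le r_{k-1}$. If $r$ reached $f(s)$ in this layer, then $E$ would be admissible on $[s,f(s)]$ with equality in~(\ref{Q}), so $E=\pm E_*$. By~(\ref{fact}), $\Pi$ would then have a double zero at $r=\sigma$. This is an equilibrium of~(\ref{Pi}), which the solution cannot cross. Hence $r<f(s)\le r_k$ in layer $k$, and by induction $\eta<r_N^2$.

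Next we show that this bound is sharp. Let $q>1$, and integrate backwards from $a(l)=1$, $b(l)=0$. Suppose that the solution enters a layer with $r=s$ and $\im W=|W|$, as it does for the first layer. Take the polynomial $E_*$ of the interval $[s,f(s)]$ and, for small $\epsilon>0$, put
\[
E(r)=E_*(r)+\epsilon\,(r^2-s^2)(1-r^2).
\]
Since $E(1)=q$, this polynomial has the form~(\ref{E}). We choose $\Delta$ to produce its coefficient $p$. The condition $\im W=|W|$ at the entrance means $E(s)=s$, so it produces the required $c$.

By~(\ref{fact}), $\Pi$ is positive between two simple zeros in $J$. They lie at $r=s$ and at a point $r=s_\epsilon$ with $E(s_\epsilon)=s_\epsilon$, and $s_\epsilon\to f(s)$ as $\epsilon\to0$. By~(\ref{Pi}) the solution passes from the first zero to the second over a finite distance. We end the layer there, where again $\im W=|W|$.

After $N$ such layers $r$ is arbitrarily close to $r_N$. A phase rotation and the scaling~(\ref{scale}) give any prescribed $a_0$. For $q<-1$ we reverse the signs of $E$ and $\im W$.

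If $|q|\le1$, a single layer with $p=q$ and $c=0$ has $E=qr^2$. Then $\Pi>0$ for all $J>0$, and every $r<1$ is reached. We have proved the following.

\begin{theorem}\label{T1}
Fix $a_0$, and let $\eta_N$ be the supremum of $\eta$ over all CW states of all lossless stacks of $N$ layers. If $|q|\le1$, then $\eta_N=1$. If $|q|>1$, then $\eta_N=r_N^2$, with $r_N$ given by~(\ref{rec}), and the supremum is not attained.
\end{theorem}

For $N=1$ we have $\sigma=r_1/2$, and~(\ref{rec}) becomes $4r_1^{-3}-3r_1^{-1}=|q|$. The limit for a uniform slab is therefore
\begin{equation}
\eta_1=\operatorname{sech}^2\left(\tfrac13\operatorname{arccosh}|q|\right),\qquad |q|>1.\label{eta1}
\end{equation}
Since $f$ has no fixed point in $[0,1)$, we have $r_N\to1$. Dividing~(\ref{rec}) by $1-\sigma$ then gives the rate at which added layers reduce the unconverted power:
\begin{equation}
\lim_{N\to\infty}\frac{1-\eta_N}{1-\eta_{N-1}}=\frac{\sqrt{1+|q|}-\sqrt2}{\sqrt{1+|q|}+\sqrt2}.
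\end{equation}
In the example~(\ref{ref}) with $|\gamma|=1$, the limits for one, two and three layers are about $0.61$, $0.90$ and $0.97$.

Note that the upper bound uses only the continuity of $|a|$ and $|b|$ at the interfaces. Phase plates between the layers therefore cannot improve it.

\section{Instability of complete conversion in a uniform slab}

Let us now consider a uniform lossless slab with fixed $l$ and $\Delta$. The condition $b(l)=0$ gives $c=0$. Write $a=Ae^{i\varphi}$ and $b=Be^{i\psi}$ with $A,B\ge0$, and let $C$ and $S$ be the cosine and sine of $\psi-3\varphi$. Equations (\ref{JW})--(\ref{E}) become
\begin{equation}
S=P(r):=pr+(q-p)r^3,\qquad r'=-mC.\label{P}
\end{equation}
Let $U$ be the open set of those $p$ for which $|P|<1$ on $[0,1]$. Throughout this section we assume
\begin{equation}
K_1/2\in U,\qquad \gamma_{31}=3\gamma_{13},\qquad q(q-2\gamma_{11})>0,\qquad q(q+2\gamma_{33})>0.\label{H}
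\end{equation}
The first condition implies $|q|<1$. It also ensures that at $\Delta=0$ the efficiency tends to one as $a_0\to\infty$, since then $a_0^2l(1-\eta)=\int_0^{\sqrt\eta}(1-P^2)^{-1/2}dr$. The second is the usual symmetry of cross-phase modulation in a lossless medium. The example~(\ref{ref}) satisfies all four conditions whenever $0<|\gamma|<2/9$.

\subsection{Linearized equations}

We first check that $p$ stays in a compact subset of $U$ when $\eta$ is close to one. Take any sequence of CW states with $\eta\to1$. Since $|P|\le1$ on $[0,\sqrt\eta]$, the values of $p$ are bounded, and we may assume that they converge. If the limit were not in $U$, the limiting function $1-P^2$ would have a multiple zero in $(0,1)$. Fatou's lemma would give
\[
ml\ge\int_0^{\sqrt\eta}(1-P^2)^{-1/2}dr\to\infty .
\]
Then $p\to K_1/2\in U$ by~(\ref{h}), a contradiction. All estimates below are uniform for $p$ in this compact set.

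For $p\in U$ we have $C=\sqrt{1-P^2}>0$ throughout the slab. We use~(\ref{scale}) to set $m=1$ and shift the coordinate to $x=\int_r^1(1-P^2)^{-1/2}dr$. The slab occupies $\varepsilon\le x\le X$, where $r(X)=0$, and its length is $\ell=X-\varepsilon$. The function $r(x)$ is analytic on $[0,X]$, and
\[
A^2=\frac1{1-r^2}=\frac{1+O(x)}{2C_0x},\qquad C_0=\sqrt{1-q^2}.
\]
Thus $1-\eta\sim2C_0\varepsilon$, and complete conversion is the limit $\varepsilon\to0$.

We perturb the state as $a=(A+u_1+iu_2)e^{i\varphi}$, $b=(B+v_1+iv_2)e^{i\psi}$. The linearized equations for the columns $u=(u_1,u_2)^{\mathsf T}$ and $v=(v_1,v_2)^{\mathsf T}$ have real coefficients, so we may seek complex solutions. Separating the factor $\exp[\lambda(t-\tau_1x)]$ and putting $\Lambda=(\tau_1+\tau_3)\lambda$, we obtain
\begin{equation}
u'=M_{11}u+M_{12}v,\qquad v'=\Lambda v+M_{21}u+M_{22}v,\label{lin}
\end{equation}
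with $u(\varepsilon)=0$ and $v(X)=0$. The matrices are
\begin{align*}
M_{11}&=A^2\begin{pmatrix}-2rC&-3rS\\2\gamma_{11}-rS&2rC\end{pmatrix},&
M_{12}&=A^2\begin{pmatrix}-C&S\\2\gamma_{13}r-S&-C\end{pmatrix},\\
M_{21}&=3A^2\begin{pmatrix}-C&-S\\S-2\gamma_{13}r&-C\end{pmatrix},&
M_{22}&=A^2\begin{pmatrix}0&S/r\\-S/r-2\gamma_{33}r^2&0\end{pmatrix}.
\end{align*}
Here $M_{11}$ and $M_{22}$ are traceless. With $I$ the unit matrix,
\begin{equation}
M_{12}M_{21}=M_{21}M_{12}=3(\det M_{12})I,\qquad M_{21}(X)=-3I.\label{scalar}
\end{equation}

Each matrix $xM_{jk}(x)$ is analytic on $[0,X]$. Its value $R_{jk}$ at $x=0$ is obtained by replacing $A^2,r,S,C$ with $1/(2C_0),1,q,C_0$, and does not depend on $p$. The eigenvalues of $R_{11}$ and $R_{22}$ are $\pm\kappa$ and $\pm i\nu$, where
\begin{equation}
\kappa^2=1+\frac{3q(q-2\gamma_{11})}{4(1-q^2)},\qquad \nu^2=\frac{q(q+2\gamma_{33})}{4(1-q^2)}.\label{kappa}
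\end{equation}
By~(\ref{H}) we can take $\kappa>1$ and $\nu>0$.

Let $Z_j(x,y)$ be the real propagator from $y$ to $x$ of the system $w'=M_{jj}w$. The point $x=0$ is a regular singular point of these systems. The Frobenius method~\cite{Was} gives fundamental matrices $\Xi_1(x)\diag(x^\kappa,x^{-\kappa})$ and $\Xi_2(x)\diag(x^{i\nu},x^{-i\nu})$. Here $\Xi_j$ is continuous and invertible on $[0,X]$, and $\Xi_j(x)=\Xi_j(0)+O(x)$. A possible logarithmic term in $\Xi_1$ is $O(x^{2\kappa}\ln x)$ and is included in this error. It follows that $Z_2$ and its inverse are bounded, and that
\begin{equation}
Z_1(x,y)=O\big((x/y)^\kappa\big)\quad(y\le x),\qquad Z_1(X,\varepsilon)=\varepsilon^{-\kappa}\left[e\,\xi+O(\varepsilon)\right].\label{Z}
\end{equation}
In this formula $e$ is a nonzero real column, and $\xi=(\xi_1,\xi_2)$ is a nonzero real row with $\xi R_{11}=\kappa\xi$.

\subsection{Separation of the two waves}

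Fix $\chi$ with $0<\chi<\kappa-1$, and choose $\delta\in(0,1/2]$ with $3\delta<\kappa-1-\chi$. We look for eigenvalues in the disc
\begin{equation}
|\Lambda-i\varepsilon^{-1-\delta}|\,\ell\le(\kappa+1)\ln(1/\varepsilon).\label{disc}
\end{equation}
There $\mu=\Lambda\varepsilon$ satisfies $\mu^{-1}=-i\varepsilon^\delta[1+O(\varepsilon)]$, so $|\Lambda x|$ is large in the whole slab.

We apply the standard block diagonalization~\cite{Was}. The substitution $u=\tilde u+F\tilde v$, $v=G\tilde u+\tilde v$ decouples~(\ref{lin}) if
\begin{align*}
\Lambda F&=M_{12}+M_{11}F-FM_{22}-FM_{21}F-F',\\
\Lambda G&=-M_{21}-M_{22}G+GM_{11}+GM_{12}G+G'.
\end{align*}
We solve these equations recursively to a finite order $n$, chosen so that $n\delta\ge3\kappa+5$. Thus $F=\sum_{k=1}^n\Lambda^{-k}F_k$ and $G=\sum_{k=1}^n\Lambda^{-k}G_k$, where
\begin{equation}
F_1=M_{12},\qquad F_2=M_{11}M_{12}-M_{12}M_{22}-M_{12}',\qquad G_1=-M_{21}.\label{FG}
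\end{equation}
By induction $x^kF_k$ and $x^kG_k$ are analytic on $[0,X]$. Hence $F,G=O(\varepsilon^\delta)$, and the substitution is invertible. It turns~(\ref{lin}) into
\begin{equation}
\tilde u'=(M_{11}+M_{12}G)\tilde u,\qquad \tilde v'=(\Lambda+M_{22}+M_{21}F)\tilde v,\label{dec}
\end{equation}
up to a remainder $O(|\Lambda|^{-n}x^{-n-1})$ in the coefficient matrix.

The integral of this remainder over the slab is $O(\varepsilon^{n\delta})$. By~(\ref{Z}), (\ref{disc}) and Gronwall's inequality, the forward propagators of~(\ref{dec}) are $O(\varepsilon^{-\kappa-1})$. By Duhamel's formula, the remainder changes the propagator across the slab by $O(\varepsilon^{n\delta-2\kappa-2})=O(\varepsilon^{\kappa+3})$.

Denote the propagators of~(\ref{dec}) from $\varepsilon$ to $X$ by $\Psi_1$ and $e^{\Lambda\ell}\Psi_2$. By~(\ref{scalar}), the matrices $M_{12}G$ and $M_{21}F$ equal $\mp3\Lambda^{-1}(\det M_{12})I+O(|\Lambda|^{-2}x^{-3})$. The scalar part integrates exactly, and the rest has integral $O(\varepsilon^{2\delta})$. Therefore
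\begin{equation}
\Psi_1=e^{-\theta}\varepsilon^{-\kappa}\left[e\,\xi+O(\varepsilon^{2\delta})\right],\qquad
\Psi_2=e^{\theta}\left[Z_2(X,\varepsilon)+O(\varepsilon^{2\delta})\right],\label{Psi}
\end{equation}
where $\theta=3\Lambda^{-1}\int_\varepsilon^X\det M_{12}\,dx=O(\varepsilon^\delta)$. Liouville's formula also gives $\det\Psi_j=1+O(\varepsilon^\delta)$.

\subsection{Dispersion relation and growing modes}

The boundary conditions read $\tilde u=-F\tilde v$ at $x=\varepsilon$ and $\tilde v=-G\tilde u$ at $x=X$. A nontrivial solution exists exactly when
\begin{equation}
\det\left(e^{\Lambda\ell}I-L\right)=0,\qquad L=\Psi_2^{-1}G(X)\Psi_1F(\varepsilon)+O(\varepsilon^{\kappa+3}).\label{disp}
\end{equation}
The $2\times2$ matrix $L$ is holomorphic in the disc~(\ref{disc}). The product in~(\ref{disp}) has norm $O(\varepsilon^{-\kappa})$, and its determinant tends to zero. Hence $\det L\to0$.

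To find the trace we use~(\ref{scalar}) and~(\ref{FG}):
\begin{align*}
G(X)&=3\varepsilon\mu^{-1}\left[I+O(\varepsilon)\right],\\
F(\varepsilon)&=\mu^{-1}\left[R_{12}+\mu^{-1}(R_{11}R_{12}-R_{12}R_{22}+R_{12})+O(\varepsilon^{2\delta})\right].
\end{align*}
Put $g=\xi R_{12}$ and $w=Z_2(X,\varepsilon)^{-1}e$, and define the real numbers
\[
\beta_1=g\,w,\qquad \beta_2=g\,[(\kappa+1)I-R_{22}]\,w .
\]
Then~(\ref{Psi}) gives
\begin{equation}
\tr L=3e^{-2\theta}\varepsilon^{1-\kappa}\mu^{-2}\left[\beta_1+\mu^{-1}\beta_2+O(\varepsilon^{2\delta})\right].\label{tr}
\end{equation}

The numbers $\beta_1$ and $\beta_2$ cannot both be small. Indeed, the second component of $\xi R_{11}=\kappa\xi$ reads $3q\xi_1=2C_0(1-\kappa)\xi_2$. Since $q\ne0$, this forces $\xi_2\ne0$. The second component of $g$ is then $-(1+2\kappa)\xi_2/6\ne0$. The matrix $R_{22}$ has no real eigenvector, so the rows $g$ and $g[(\kappa+1)I-R_{22}]$ are linearly independent. The length of $w$ is bounded above and below by positive constants, and hence so is $|\beta_1|+|\beta_2|$.

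In particular $|\beta_1-i\varepsilon^\delta\beta_2|\ge\mathrm{const}\,\varepsilon^\delta$. Uniformly in the disc, (\ref{tr}) therefore gives
\begin{equation}
\tr L=\Gamma\left[1+O(\varepsilon^\delta)\right],\qquad \Gamma=-3\varepsilon^{1-\kappa+2\delta}(\beta_1-i\varepsilon^\delta\beta_2).
\end{equation}
The round trip gain $\Gamma$ does not depend on $\Lambda$, and for small $\varepsilon$
\begin{equation}
\mathrm{const}\,\varepsilon^{1-\kappa+3\delta}\le|\Gamma|\le\varepsilon^{1-\kappa}.\label{gain}
\end{equation}

Let $\Lambda_j$ be the roots of $e^{\Lambda\ell}=\Gamma$ with $|\im\Lambda_j-\varepsilon^{-1-\delta}|\,\ell\le\ln(1/\varepsilon)$. There are $\pi^{-1}\ln(1/\varepsilon)+O(1)$ of them. The discs $\Lambda=\Lambda_j+\zeta/\ell$, $|\zeta|\le1$, are disjoint and lie in~(\ref{disc}). The dispersion relation~(\ref{disp}) is
\[
e^{2\Lambda\ell}-e^{\Lambda\ell}\tr L+\det L=0 .
\]
After division by $\Gamma^2e^\zeta$ it becomes $e^\zeta-1+o(1)=0$, uniformly in these discs. By Rouch\'e's theorem each disc contains an eigenvalue.

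The amplification of the corresponding mode over one round trip is $e^{T\re\lambda}=|e^{\Lambda\ell}|\ge e^{-1}|\Gamma|$. This quantity is unchanged by the scaling~(\ref{scale}). Using~(\ref{gain}) and the choice of $\delta$, we arrive at the following result.

\begin{theorem}\label{T2}
Assume~(\ref{H}). Fix a uniform lossless slab and a number $0<\chi<\kappa-1$, with $\kappa$ given by~(\ref{kappa}). There is $\eta_0<1$ such that every CW state of this slab with $\eta>\eta_0$ is linearly unstable. It has at least $\pi^{-1}\ln\frac1{1-\eta}-O(1)$ distinct eigenvalues with
\[
\re\lambda\ge\frac\chi T\,\ln\frac1{1-\eta}.
\]
\end{theorem}

In the example~(\ref{ref}) we have $\kappa^2=1+5q^2/[12(1-q^2)]$, so any $\gamma$ with $0<|\gamma|<2/9$ causes the instability. For $|\gamma|>2/9$ the bound~(\ref{eta1}) applies instead. In both cases the efficiency of the stable CW states of a given uniform slab stays bounded away from one, whatever the pump power.

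Note that these are Hopf-type modes with a definite origin: the steep pump profile near the entrance face amplifies a perturbation by the factor $\varepsilon^{-\kappa}$. They differ from the self-pulsing of mismatched frequency doublers~\cite{DRW,CAT} in that they are caused by the Kerr terms and are present at zero mismatch.

\section{Graded structures}

Let us now allow any bounded profile $\Delta(z)$, any losses and any Kerr coefficients. The idea of cancelling Kerr shifts is not new. It was proposed for forward THG by means of focusing~\cite{MPS}, and for resonant cavities by means of detuning~\cite{Hash}. We show that in the backward geometry it gives the unique optimum, and that this optimum is always stable.

\subsection{Optimal mismatch profile}

Consider the real boundary value problem
\begin{equation}
A'=-\alpha_1A-A^2B,\qquad B'=\alpha_3B-A^3,\qquad A(0)=a_0,\quad B(l)=0.\label{AB}
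\end{equation}
To solve it, integrate backwards from $A(l)=\sqrt m$, $B(l)=0$. Then $B\ge0$, the function $A$ grows towards $z=0$, and $B$ is bounded as long as $A\le a_0$. For small $m$ the solution exists in the whole slab and has $A(0)<a_0$. At the supremum of such $m$, which is at most $a_0^2$, continuous dependence gives a solution with $A(0)=a_0$.

With this solution we put
\begin{equation}
\Delta_*=-K_1A^2-K_3B^2,\qquad \varphi=\int_0^z(\gamma_{11}A^2+\gamma_{13}B^2)\,dz.\label{opt}
\end{equation}
Substitution shows that $a=Ae^{i\varphi}$, $b=Be^{3i\varphi}$ is a CW state for $\Delta=\Delta_*$. We call it the \emph{phase-locked state} and denote its efficiency by $\eta_*$.

Now let $(a,b)$ be any CW state, for any profile $\Delta$, with the same $a_0$ and $l$. Away from the zeros of $b$,
\[
|b|'=\alpha_3|b|-|a|^3+\varrho,\qquad \varrho=|a|^3(1-\cos\arg W)\ge0 .
\]
Both states also satisfy the flux balance $(|a|^2-|b|^2)'=-2\alpha_1|a|^2-2\alpha_3|b|^2$. Put
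\[
y=|b|-B,\qquad w=(A^2-B^2)-(|a|^2-|b|^2),\qquad \Sigma=|b|+B,
\]
and $k=(|a|^2+|a|A+A^2)/(|a|+A)>0$. Then $|a|^2-A^2=\Sigma y-w$ and $|a|^3-A^3=k(\Sigma y-w)$, so that
\begin{equation}
y'=(\alpha_3-k\Sigma)y+kw+\varrho,\qquad w'=2(\alpha_1+\alpha_3)\Sigma y-2\alpha_1w.\label{coop}
\end{equation}
The boundary conditions give $w(0)=\Sigma(0)y(0)$ and $y(l)=0$.

Suppose that $\eta\ge\eta_*$, that is, $y(0)\ge0$. The off-diagonal coefficients and the source in~(\ref{coop}) are nonnegative, so $y$ and $w$ remain nonnegative. Hence $y'\ge(\alpha_3-k\Sigma)y+\varrho$. This is compatible with $y(l)=0$ only if $y(0)=0$ and $\varrho=0$. Then $y\equiv w\equiv0$, and the phase of $b$ is three times that of $a$. The phase parts of (\ref{a}) and (\ref{b}) now give $\Delta=\Delta_*$ almost everywhere.

It remains to estimate $\eta_*$. Let $\alpha=\alpha_1+\alpha_3$, $D=A^2-B^2$ and $r=B/A$. The flux balance gives $D>0$ and $D'\ge-2\alpha a_0^2$, while~(\ref{AB}) gives $r'=\alpha r-D$. For $0<s\le l$ it follows that
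\[
sD(0)-\alpha a_0^2s^2\le\int_0^sD\,dz\le1+\alpha s .
\]
Since $D(0)=a_0^2(1-\eta_*)$, we obtain the following.

\begin{theorem}\label{T3}
Fix $a_0$, $l$, the losses and the Kerr coefficients. Among all CW states of all bounded mismatch profiles, the phase-locked state with profile~(\ref{opt}) is the only one of maximal efficiency. For every $s\in(0,l]$,
\[
1-\eta_*\le\alpha s+\frac{1+\alpha s}{a_0^2s}.
\]
In particular, $\eta_*\to1$ as $a_0\to\infty$.
\end{theorem}

Without losses $r=m(l-z)$, so that $\sqrt{\eta_*}/(1-\eta_*)=a_0^2l$. The optimal profile is then
\[
\Delta_*(z)=-m\,\frac{K_1+K_3m^2(l-z)^2}{1-m^2(l-z)^2},\qquad m=\sqrt{\eta_*}/l .
\]
It restores exactly the efficiency of the Kerr-free solution of~\cite{MG}.

\subsection{Stability of the phase-locked state}

\subsubsection{Absence of growing modes}

We substitute $a=(A+u_1+iu_2)e^{i\varphi}$ and $b=(B+v_1+iv_2)e^{3i\varphi}$. With the operators $\mathcal D_1=\tau_1\partial_t+\partial_z+\alpha_1$ and $\mathcal D_3=\tau_3\partial_t-\partial_z+\alpha_3$, the linearized equations are
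\begin{align}
(\mathcal D_1+2AB)u_1&=-A^2v_1,\label{u1}\\
\mathcal D_3v_1&=3A^2u_1,\label{v1}\\
(\mathcal D_1-2AB)u_2&=-A^2v_2+2A(\gamma_{11}Au_1+\gamma_{13}Bv_1),\label{u2}\\
\mathcal D_3v_2&=3A^2u_2+2B(\gamma_{31}Au_1+\gamma_{33}Bv_1),\label{v2}
\end{align}
with $u(0,t)=0$ and $v(l,t)=0$. Unlike~(\ref{lin}), this system is triangular: the phase perturbations $u_2,v_2$ do not act back on the amplitude perturbations $u_1,v_1$.

Suppose that there is a mode proportional to $e^{\lambda t}$ with $\re\lambda\ge0$. Equations (\ref{u1}) and (\ref{v1}) give
\[
\left(3|u_1|^2-|v_1|^2\right)'=-6(\tau_1\re\lambda+\alpha_1+2AB)|u_1|^2-2(\tau_3\re\lambda+\alpha_3)|v_1|^2\le0 .
\]
Hence $3|u_1(l)|^2\le-|v_1(0)|^2$. So $u_1(0)=v_1(0)=0$, and $u_1\equiv v_1\equiv0$.

Now put $w=3A^2u_2$, $\lambda_1=\tau_1\lambda+3\alpha_1$ and $\lambda_3=\tau_3\lambda+\alpha_3$. By~(\ref{AB}), the amplifying term $2ABu_2$ cancels, and (\ref{u2}), (\ref{v2}) become
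\[
w'=-\lambda_1w-3A^4v_2,\qquad v_2'=\lambda_3v_2-w .
\]
With $v_2=y\exp[(\lambda_3-\lambda_1)z/2]$ and $\omega=(\lambda_1+\lambda_3)/2$, they reduce to
\[
y''=(\omega^2+3A^4)y,\qquad y'(0)=\omega y(0),\qquad y(l)=0 .
\]
A nontrivial solution has $y(0)\ne0$. Multiplying by $y^*$ and integrating, we find
\begin{equation}
\omega^2\int_0^l|y|^2dz+\omega\,|y(0)|^2+\int_0^l\left(|y'|^2+3A^4|y|^2\right)dz=0 .
\end{equation}
This quadratic equation has positive coefficients, so $\re\omega<0$. That contradicts $\re\lambda\ge0$, and there are no such modes.

\subsubsection{Decay of linear perturbations}

Let $\mathcal S(t)$ be the evolution operator of (\ref{u1})--(\ref{v2}) on $L^\infty(0,l)$, defined by integration along characteristics. We use the smoothing property of such systems~\cite{Kmit}, which has a short proof here. Once the relevant characteristic has reached the boundary, variation of constants gives
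\begin{align*}
u(z,t)&=\int_0^zk_1(z,s)\,v\big(s,t-\tau_1(z-s)\big)\,ds,\\
v(z,t)&=\int_z^lk_3(z,s)\,u\big(s,t-\tau_3(s-z)\big)\,ds,
\end{align*}
with smooth matrix kernels.

For $t\ge T$ we may insert either formula into the other. The map from the two integration variables to the two arguments of the unknown function is affine, with Jacobian of modulus $\tau_1+\tau_3\ne0$. Thus $u(z,t)$ and $v(z,t)$ are integrals of the solution over polygons in space-time, with smooth kernels. The vertices of the polygons depend affinely on $(z,t)$. Therefore the solution is Lipschitz in $(z,t)$ on bounded time intervals after $T$, with a constant proportional to the norm of the initial data. By the Arzel\`a--Ascoli theorem $\mathcal S(T)$ is compact.

Suppose that the spectral radius of $\mathcal S(T)$ is at least one. Then it has an eigenvalue $\rho$ with $|\rho|\ge1$ and a finite-dimensional eigenspace. This space is invariant under $\mathcal S(t)$. On it $\mathcal S(t)=\rho^{-1}\mathcal S(t+T)$ is continuous in $t$, and hence is a matrix exponential. The space therefore contains a mode with $e^{\lambda T}=\rho$, which we have excluded. Consequently $\|\mathcal S(t_0)\|\le1/4$ for some multiple $t_0$ of $T$.

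\subsubsection{Nonlinear stability and tolerance to errors}

Let $\|\Delta-\Delta_*\|_\infty\le d$. The exact equations for $Y=(u,v)$ differ from (\ref{u1})--(\ref{v2}) in two ways. They contain polynomial terms of degree two and three in $Y$, and the term $i(\Delta-\Delta_*)(B+v_1+iv_2)$. For small $d$ and $\rho_0$, solutions with initial norm at most $\rho_0$ exist on $[0,t_0]$. By Gronwall's inequality their flow $\mathcal N_t$ satisfies, on this interval,
\begin{gather*}
\|\mathcal N_tY-\mathcal N_t\tilde Y-\mathcal S(t)(Y-\tilde Y)\|\le\mathrm{const}\,(\rho_0+d)\,\|Y-\tilde Y\|,\\
\|\mathcal N_t0\|\le\mathrm{const}\,d .
\end{gather*}

We choose first $\rho_0$ and then $d$ small. Then $\mathcal N_{t_0}$ maps the ball of radius $\rho_0$ into itself and contracts distances by the factor $1/2$. Its unique fixed point $Y_d$ has norm $O(d)$. For $0\le t\le t_0$ the point $\mathcal N_tY_d$ also lies in the ball and is also fixed, so it equals $Y_d$. Thus $Y_d$ is a CW state, and it attracts the whole ball exponentially. This proves our last result.

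\begin{theorem}\label{T4}
For all $a_0,l,\tau_1,\tau_3>0$, all $\alpha_1,\alpha_3\ge0$ and all real $\gamma_{jk}$, the phase-locked state is exponentially stable under complex perturbations that are small in $L^\infty$. If $d=\|\Delta-\Delta_*\|_\infty$ is small enough, the profile $\Delta$ has an exponentially stable CW state with efficiency $\eta_*-O(d)$.
\end{theorem}

Since $\Delta_*$ is continuous, it can be approximated uniformly by step functions. Theorems~\ref{T3} and~\ref{T4} therefore show that any efficiency below one can be exceeded by a stable state of a finite stack of uniform layers, whatever the Kerr coefficients and losses. The case $\alpha_j=\gamma_{jk}=0$ proves that the finite-slab solution of~\cite{MG} is stable within its own model.

\section{Conclusion}

Complete backward conversion to the third harmonic is fragile in a uniform slab. Strong Kerr terms impose the limit~(\ref{eta1}), and weak ones satisfying~(\ref{H}) make nearly complete conversion unstable. A stack of layers raises the limit according to the exact recursion~(\ref{rec}). The graded profile~(\ref{opt}) gives the highest possible efficiency and a stable state at every pump power.

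These results concern the envelope model (\ref{a}), (\ref{b}). The frequencies of the growing modes in Theorem~\ref{T2} increase as $\eta\to1$, so the dispersion of a real material may limit them. We have not determined the nonlinear regime into which these modes develop, or the stability of a uniform slab with Kerr terms outside~(\ref{H}). Theorem~\ref{T4} is local and does not exclude other attractors.

\end{document}
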